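\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{proc}[thm]{Procedure}
\newtheorem{alg}[thm]{Algorithm}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\Area}{\mathrm{Area}}
\newcommand{\PD}{\mathrm{PD}}\newcommand{\RSym}{\texttt{RSym}}

\title{Polynomial-time word problem solvers\\ from proofs of hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
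Holt, Linton, Neunh\"offer, Parker, Pfeiffer and Roney-Dougal gave a polynomial-time procedure that tries to prove that a quotient of a virtually free group is hyperbolic. A second test, which may fail, then produces a word problem solver. We show that whenever their procedure succeeds, the pregroup Dehn function is at most $110n$, and a linear-time solver can be constructed in polynomial time. For quotients of free products of finite and free groups the polynomial has low degree. We also give a sequence of polynomial-time tests, one of which accepts everything that their procedure accepts, and which together accept every finite presentation of a hyperbolic group.
\end{abstract}

\section{Introduction}

A linear bound on the Dehn function of a finite presentation proves that the group is hyperbolic, and hence that its word problem has a linear-time solution. It does not, by itself, give an efficient way to find that solution. We show that one can always be found in polynomial time when the bound comes from the hyperbolicity test of Holt, Linton, Neunh\"offer, Parker, Pfeiffer and Roney-Dougal \cite{HLN}.

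Their test takes a pregroup presentation with generators $X$ and relators $\cR$ of length at most $r$. It checks that a curvature distribution scheme, \RSym, leaves curvature at most $-\varepsilon$ on the interior faces of van Kampen diagrams. The basic version, \texttt{RSymVerify}, takes time $O(|X|^5+r^3|X|^4|\cR|^2)$. Success bounds the pregroup Dehn function by
\begin{equation}\label{eq:old}
n\Big(6+r+\frac{3+r}{2\varepsilon}\Big)-\frac{3+r}{\varepsilon}
\end{equation}
\cite[Theorem 6.13]{HLN}. A solver is built in polynomial time only if a further test shows that every positively curved boundary face can be removed so as to shorten the boundary. Otherwise the only guaranteed construction in \cite[Section 8]{HLN} is an exponential search.

We improve on this in three ways. First, we replace \eqref{eq:old} by $(5+3/(2\varepsilon))n$, and by $110n$ whenever the test returns \texttt{true}. Secondly, we dispense with the further test. For the usual pregroup of a free product of finite and free groups, success of \texttt{RSymVerify} alone lets us decide whether a word of length $n$ is trivial in total time
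\[O(|X|^5+r^3|\cR|^2n).\]
Thirdly, we give for each $k$ a polynomial-time test which, on success, returns a linear bound on the Dehn function and a Dehn algorithm. Every finite presentation of a hyperbolic group passes for some $k$, and a single value of $k$ serves for all presentations accepted by the procedures of \cite{HLN}, over any pregroup.

These are complexity results, not practical algorithms. The implied constants are absolute but enormous. For pregroups with nontrivial interleaving, such as those of amalgamated products, the degree of our polynomial is also very large, and we do not know whether it can be made small.

The main new idea is a way to find a face of a diagram that we cannot see. Given the boundary word, we compute a layer of faces that could lie along it. If this layer had nothing in common with the true diagram, we could glue it to the outside, making every true face interior and so negatively curved. If it has the same shape as the true outer layer, then the curvature crossing the seam cancels, and Euler's formula is contradicted. So one of boundedly many candidate faces is genuine.

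\bigskip

The paper is arranged as follows. Section~\ref{sec:prelim} recalls what we need from \cite{HLN}. Section~\ref{sec:dehn} contains the new Dehn bounds (Theorem~\ref{thm:dehn}), and an inequality in which any subword of a relator counts as a single letter (Theorem~\ref{thm:syll}). Section~\ref{sec:tests} presents the sequence of tests (Theorem~\ref{thm:tests}) and deduces that a solver can always be constructed (Corollary~\ref{cor:always}). Section~\ref{sec:collars} studies layers of faces, and Section~\ref{sec:wp} uses them to prove the low-degree bound (Theorem~\ref{thm:main}). An Appendix indexes the new terms.

\bigskip

Papasoglu \cite{Pap}, following Gromov, gave a procedure that halts on exactly the presentations of hyperbolic groups. Section~\ref{sec:tests} applies his theorem after adding all subwords of relators to the generators, which keeps $r$ out of the exponent. This generating set was used by Gruber and Sisto \cite{GS} for infinite small cancellation presentations, and Theorem~\ref{thm:syll} and Proposition~\ref{prop:hat} are pregroup analogues of their estimates. Enlarging a diagram to make its faces interior is an old device; see \cite{HR}, for example. Work since \cite{HLN} includes an application of \RSym\ to Fibonacci groups \cite{Chalk}, and other curvature conditions and certificates of hyperbolicity \cite{BMS,TaShma}. We know of no earlier polynomial-time construction of a solver from the success of \RSym\ alone.

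\section{Pregroup presentations and the \RSym\ scheme}\label{sec:prelim}

In this section we fix notation, quote the results of \cite{HLN} that we use, and draw two consequences of a successful test.

Let $P$ be a finite pregroup \cite{Sta}, with $X=P\setminus\{1\}$ and universal group $U$. Then $P$ embeds in $U$, and the domain $D(P)$ of its multiplication consists of the pairs with product in $P$. A word is \emph{$P$-reduced} if no two consecutive letters form such a pair. A nonempty $P$-reduced word is nontrivial in $U$. As in \cite{HLN}, operations in $P$ take constant time.

Let $\cR$ be a finite nonempty set of cyclically $P$-reduced words, of maximum length $r$. The pregroup presentation $\cP=\langle X^\sigma\mid V_P\mid\cR\rangle$ defines $G=U/\langle\langle\cR\rangle\rangle$, where $V_P$ consists of the length three relators of $U$. A \emph{$V^\sigma$-letter} is one that is self-inverse or occurs in $V_P$. We write $\cC$ for the set of cyclic conjugates of words in $\cR^{\pm}$. For $\alpha\in U$, let $a(\alpha)$ be the least number of conjugates of elements of $\cR^\pm$ with product $\alpha$, or $\infty$ if $\alpha\ne_G1$.

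A \emph{cyclic interleave} of $x_1\cdots x_n$ replaces each $x_i$ by $c_{i-1}^{-1}x_ic_i$, where $c_0=c_n$ and the $c_i$ and all partial products lie in $P$. The set of these is $\cI(w)$, with $\cI(w)=\{w\}$ if $|w|\le1$. The presentation $\cI(\cP)$ has all cyclic interleaves of relators as relators. The preprocessing in \cite{HLN} ensures the following.
\begin{itemize}
\item[(H)] All relators have length at least $3$, and no two distinct cyclic conjugates of elements of $\cI(\cR)^\pm$ have a common prefix containing all but one letter of either.
\end{itemize}

In a diagram over $\cI(\cP)$, the triangles labelled by $V_P$ are \emph{red}. All other faces are \emph{green}, including the external one. A \emph{blob} is a maximal edge-connected set of red triangles. The \emph{pregroup Dehn function} $\PD$ counts internal faces of both colours. A diagram belongs to the set $\cD$ if:
\begin{itemize}
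\item[(D1)] its boundary word is cyclically $P$-reduced;
\item[(D2)] no edge has mirror images on its two sides, and no edge lies between distinct green faces whose labels, read from that edge in the same direction, are equal in $U$;
\item[(D3)] the number $\delta_G(v)$ of green corners at each vertex $v$ is at least $2$;
\item[(D4)] no simply connected blob has a nonempty proper subword of its boundary word that is trivial in $U$.
\end{itemize}

\RSym\ gives an internal green face $f$ of $\Gamma\in\cD$ the curvature $\kappa_\Gamma(f)=1+\sum\chi(v)+\sum\chi(B)$. The sums are over the corners of $f$ and the edges that it shares with blobs, and
\begin{equation}\label{eq:chi}
\chi(v)=\frac{2-j-x}{2j},\qquad \chi(B)=-\frac{\tau}{2b}.
\end{equation}
Here $v$ has $j$ internal green corners and $x$ external corners, while $B$ has $\tau$ triangles and shares $b$ edges with internal green faces. If $\Gamma$ has $F$ internal green faces and $F'$ red ones, then Euler's formula reads $F-F'/2+\sum_v(1-\delta_G(v)/2)=1$. Hence
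\begin{equation}\label{eq:euler}
F'\le 2F-2\qquad\text{and}\qquad\sum_f\kappa_\Gamma(f)\ge1 .
\end{equation}
\RSym\ \emph{succeeds with constant $\varepsilon>0$ at level $d$} if $\kappa_\Gamma(f)\le-\varepsilon$ whenever $\Gamma\in\cD$ and $f$ has dual distance more than $d$ from the external face. The default level is $1$.

\begin{thm}[{\cite[6.9, 6.10 and its proof, 6.12, 7.20, \S7.8]{HLN}}]\label{thm:quoted}\mbox{}
\begin{enumerate}
\item[(i)] If $\Gamma\in\cD$ has area greater than $1$, then $\kappa_\Gamma(f)\le1/2$ for each internal green face with a boundary edge.
\item[(ii)] Suppose that no $V^\sigma$-letter is trivial in $G$, and that $w=_G1$ is nonempty and cyclically $P$-reduced. Among diagrams for words in $\cI(w)$, any one with $(F,F')$ lexicographically least lies in $\cD$.
\item[(iii)] If {\rm(H)} holds and \RSym\ succeeds, then no $V^\sigma$-letter is trivial in $G$.
\item[(iv)] If \texttt{RSymVerify}, or its version \texttt{RSymIntVerify} for relators with nontrivial interleaves, returns \texttt{true} on $(\cP,\varepsilon)$, then \RSym\ succeeds with constant $\varepsilon$.
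\end{enumerate}
\end{thm}

We call a diagram as in (ii) \emph{minimal}. It has $F=a(w)$.

\begin{defn}\label{def:verified}
The presentation $\cP$ is \emph{verified} if (H) holds and the appropriate procedure in (iv) returns \texttt{true} for some $\varepsilon>0$. We write $\cP_t$ for the result of adjoining to $\cP$ a free generator $t$ and its inverse.
\end{defn}

\begin{lemma}\label{lem:70}
If $\cP$ is verified, then \RSym\ succeeds with constant $1/70$ on $\cP$ and on $\cP_t$.
\end{lemma}

\begin{proof}
The letters $t^{\pm1}$ occur in no relator and have only trivial products. They therefore enter none of the places, vertex data or blob data of \cite[Section 7]{HLN}, and the procedures give the same answer on $\cP_t$ as on $\cP$.

By the proof of \cite[Theorem 7.20]{HLN}, they fail precisely when the tabulated curvature bounds, for some sequence of steps round a relator, sum to more than $-1-\varepsilon$. By \cite[Algorithms 7.7 and 7.12]{HLN}, such a sum is $-s/420$, where $s$ is a sum of terms from $\{70,105,126,140,150,210\}$. No such $s$ lies strictly between $420$ and $426$. So a sum less than $-1$ is at most $-1-1/70$.
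\end{proof}

\begin{lemma}\label{lem:star}
Let $\cP$ be verified, and let $\Lambda$ be a diagram homeomorphic to a disc that satisfies {\rm(D2)}, {\rm(D4)}, and {\rm(D3)} at interior vertices. Define $\kappa^*_\Lambda$ as \RSym\ does, but with $\chi(v)=-1/2$ at boundary vertices. Then $\kappa^*_\Lambda(f)\le-1/70$ for each internal green face $f$ with no boundary edge.
\end{lemma}

\begin{proof}
At each boundary vertex attach an edge labelled $t$, with a green face at its far end. The result lies in the set $\cD$ for $\cP_t$. Each old boundary vertex now has $x=2$ in \eqref{eq:chi}, so the claim follows from Lemma~\ref{lem:70}.
\end{proof}

\section{Bounds on the Dehn function}\label{sec:dehn}

In this section we first remove a factor of order $r$ from the bounds in \cite[Theorem 6.13]{HLN}. We then prove the stronger inequality on which our algorithms depend.

\begin{thm}\label{thm:dehn}
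Assume {\rm(H)}, and let $\PD$ be the pregroup Dehn function of $\cI(\cP)$.
\begin{enumerate}
\item[(i)] If \RSym\ succeeds with constant $\varepsilon$, then $\PD(n)\le(5+3/(2\varepsilon))n$. If $\cP$ is verified, then $\PD(n)\le110n$.
\item[(ii)] If it succeeds at level $d$, and no $V^\sigma$-letter is trivial in $G$, then $\PD(n)\le(2+3\nu(1+1/\varepsilon))n$, where $\nu=\sum_{i=0}^{d-1}(r-1)^i$.
\end{enumerate}
\end{thm}

\begin{proof}
Cyclic $P$-reduction uses at most one triangle for each letter lost, and cyclic interleaving uses at most two for each remaining letter. By \eqref{eq:euler}, a trivial word of length $n$ therefore has area at most $2n+3F$, where $F$ counts the internal green faces of a minimal diagram.

Suppose that $B$ of these are within dual distance $d$ of the external face, and that each of them has curvature at most $c$. Then $B\le\nu n$ and $1\le cB-\varepsilon(F-B)$, so $F\le\nu n(1+c/\varepsilon)$. In (ii) take $c=1$. In (i) we have $\nu=1$, and may take $c=1/2$ unless the area is $1$. Lemma~\ref{lem:70} gives the constant $110$.
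\end{proof}

\begin{example}
For fixed $\varepsilon$, the order of growth in (ii) is best possible. Over a free group take the relations
\[a_1=x_1\cdots x_{r-1},\quad b_1=x_2\cdots x_{r-1}x_1,\quad a_{i+1}=a_i^{r-1},\quad b_{i+1}=b_i^{r-1}\quad(1\le i<d).\]
In a reduced diagram, a face defining $a_i$ adjoins either the external face or a face defining $a_{i+1}$, and similarly for $b_i$. So \RSym\ succeeds vacuously at level $d$. The word $(a_dx_1b_d^{-1}x_1^{-1})^j$ is trivial and has length $4j$, and exponent sums show that its area is at least $2\nu j$.
\end{example}

\begin{defn}\label{def:syll}
A \emph{syllable} is a letter of $X$ or a prefix of a word in $\cC$. In the second case we fix a factorisation $s\bar s^{-1}\in\cC$, and call the syllables $s$ and $\bar s$ \emph{complements} of each other.
\end{defn}

\begin{lemma}\label{lem:reduce}
A product $s_1\cdots s_n$ of syllables can be cyclically $P$-reduced to a word consisting of one subword of each $s_i$, possibly empty, and at most $n$ further letters.
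\end{lemma}

\begin{proof}
Two adjacent letters that can be multiplied lie at one of the $n$ junctions. Multiply them, and let the product absorb neighbouring letters for as long as it stays in $P$. This leaves at most one new letter, and lowers the number of unreduced junctions.
\end{proof}

\begin{thm}\label{thm:syll}
If $\cP$ is verified and $W=_G1$ is a product of $n$ syllables, then $a(W)\le424n$.
\end{thm}

\begin{proof}
Replace some syllables by their complements so as to minimise $a(W)$. This changes $a(W)$ by at most $n$. Reduce $W$ to $w$ as in Lemma~\ref{lem:reduce}. We may assume that $w$ is nonempty. Let $\Gamma$ be a minimal diagram, with boundary word $w'\in\cI(w)$.

Each surviving subword of a syllable corresponds to a subpath of $\partial\Gamma$. Deleting the first and last edges of this subpath leaves its \emph{core}. At most $3n$ boundary edges lie outside cores. If $S\in\cC$ contains the syllable, then applying to $S$ the interleaving elements at the vertices of the core gives an interleave $S'$ that contains the label of the core.

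No green face along an edge $e$ of the core has the same value in $U$ as $S'$, when both are read from $e$. Indeed, write $S_e$ and $W_e$ for the cyclic conjugates of $S$ and $W$ starting at the corresponding letter. Deleting such a face would leave a diagram for a conjugate of $S_e^{-1}W_e$. This is conjugate to $W$ with one syllable complemented, contradicting the choice of $W$.

Let $\Lambda$ be a maximal disc in $\Gamma$. Along each maximal subpath of a core that is also a subpath of $\partial\Lambda$, glue to the outside of $\Lambda$ a new face reading $S'$. By the previous paragraph, the resulting disc $\Lambda^+$ satisfies the hypotheses of Lemma~\ref{lem:star}.

We compare the contributions to $\kappa_\Gamma$ and $\kappa^*_{\Lambda^+}$ on the faces of $\Lambda$. Interior vertices of $\Gamma$ are unaffected, and no $\chi(B)$ decreases. A vertex with $x\ge2$ changes from at most $-1/2$ to $-1/2$. A vertex with $x=1$ between two core edges changes from $1/(2j)-1/2$ to $1/(j+1)-1/2$, which is no smaller. There are at most $6n$ other vertices with $x=1$, and the total contribution of each falls by $1/2$.

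Summing over all $\Lambda$, the $F$ green faces of $\Gamma$ therefore have total new curvature at least $1-3n$. Each has new curvature at most $1$, and all but at most $3n$ have at most $-1/70$. Hence $1-3n\le3n-(F-3n)/70$, and $F\le423n$.
\end{proof}

\section{A complete sequence of polynomial-time testers}\label{sec:tests}

In this section $\cP$ is any finite pregroup presentation. We pass to a triangular presentation whose isoperimetric constant does not grow merely because the relators are long.

\begin{defn}\label{def:hat}
Let $Y\subset U$ consist of the products $csc'$, where $c,c'\in P$ and $s$ is a syllable. The presentation $\widehat\cP$ has generators $Y$. Its relators are all words of length three over $Y^{\pm1}$ whose value in $U$ is $1$ or an element of $\cC$. Let $\lambda(\cP)$ be the supremum of $\Area(w)/|w|$ over nonempty trivial words of $\widehat\cP$.
\end{defn}

Each element of $Y$ equals the product of its letters in $\widehat\cP$, by induction on length. Hence $\widehat\cP$ presents $G$, and $\lambda(\cP)$ is finite if and only if $G$ is hyperbolic. We can construct $\widehat\cP$ in time polynomial in $N:=|X|+r|\cR|$.

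\begin{prop}\label{prop:hat}
Suppose that no $V^\sigma$-letter is trivial in $G$, and that $a(W)\le\mu n$ for every product $W=_G1$ of $n$ syllables, where $\mu\ge1$. Then $\lambda(\cP)=O(\mu)$, with an absolute implied constant.
\end{prop}

\begin{proof}
With $O(n)$ relators of $\widehat\cP$, a trivial word of length $n$ becomes a product of at most $3n$ syllables. Apply Lemma~\ref{lem:reduce} to obtain $w$. Divide that process into phases, each ending when a syllable is used up or the absorbing stops. There are $O(n)$ phases. Each applies an identity $ucv=c'$ in $U$, where $u,v$ are syllables and $c,c'\in P$, and so costs $O(1)$ relators.

If $w$ is nonempty, take a minimal diagram, with boundary word $w'\in\cI(w)$. By \eqref{eq:euler} it has $O(\mu n)$ faces, and by (D3) no vertex has degree $1$. Cut its $1$-skeleton at the vertices of degree at least $3$ and at the ends of the syllables of $w$. Euler's formula shows that there are $O(\mu n)$ arcs.

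Every subword of an interleaved syllable or relator represents an element of $Y$. This applies to the label of each arc, and to each initial part of the label of a face. So a face bounded by $j$ arcs costs $O(j)$ relators, and passing from $w$ to $w'$ costs $O(1)$ relators for each boundary arc.
\end{proof}

We use two known results.

\begin{thm}\label{thm:known}
Consider a finite presentation with relators of length three, and an integer $K\ge1$.
\begin{enumerate}
\item[(i)] {\rm\cite{Pap}} Suppose that $\Area(w)\le|w|^2/20000$ whenever $K^2/2\le\Area(w)\le240K^2$. Then $\Area(w)\le K|w|$ for all trivial words of area at least $K^2$.
\item[(ii)] {\rm(\cite[Chapter 6]{HRR}; see \cite[Proposition 8.1]{HLN}.)} There is an absolute constant $c$ such that, if $\Area(w)\le K|w|$ for all trivial words, then geodesic triangles are $cK$-slim, and every nonempty trivial word has a non-geodesic subword of length at most $cK$.
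\end{enumerate}
\end{thm}

We take $c$ to be an integer with $c\ge24000$.

\begin{proc}\label{proc:hyp} $\texttt{HypVerify}(\cP,k)$:
\begin{description}
\item[Step 1] Construct $\widehat\cP$, and let $K=200k$.
\item[Step 2] Find all words over $Y^{\pm1}$ of length at most $2cK$ and area at most $2cK^2$, together with their areas.
\item[Step 3] If one of them has $\Area(w)>k|w|$, return \texttt{fail}.
\item[Step 4] Return \texttt{true}, and all rules $u\to v$ such that $|v|<|u|\le cK$ and $uv^{-1}$ was found in Step 2.
\end{description}
\end{proc}

\begin{thm}\label{thm:tests}
For each fixed integer $k\ge1$, the procedure $\texttt{HypVerify}(\cP,k)$ runs in time $N^{O(k)}$, and returns \texttt{true} if $\lambda(\cP)\le k$. Whenever it returns \texttt{true}, the group $G$ is hyperbolic, $\PD(n)\le200k(4r+7)n$, and the rules form a Dehn algorithm for $G$ on the generating set $Y\supseteq X$.
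\end{thm}

\begin{proof}
Step 2 considers $N^{O(k)}$ words. The number of unlabelled diagrams of the permitted size depends only on $k$. In each, the incidence graph of edges and faces is planar with $O(k^2)$ vertices, so it has treewidth $O(k)$ by the planar separator theorem \cite{LT}. Dynamic programming over a tree decomposition therefore decides, in time $N^{O(k)}$, whether a boundary word extends to a labelling of the diagram. If $\lambda(\cP)\le k$, then Step 3 cannot fail.

Suppose that Step 3 is passed. Every word of area at most $240K^2$ then has $\Area(w)\le k|w|$, since this is automatic when $|w|>2cK$. If also $\Area(w)\ge K^2/2$, then $|w|^2\ge\Area(w)^2/k^2\ge20000\,\Area(w)$. So $\lambda(\cP)\le K$ by Theorem~\ref{thm:known}(i). By (ii), some rule applies to every nonempty trivial word.

Finally, each relator of $\widehat\cP$ expands to a word of length at most $3r+6$ over $X$. It can be filled with at most one green face and $4r+6$ triangles.
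\end{proof}

\begin{cor}\label{cor:always}
There is an absolute constant $k_0$ such that $\texttt{HypVerify}(\cP,k_0)$ returns \texttt{true} on every verified presentation. So a linear-time word problem solver for such a presentation can always be constructed in polynomial time.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:quoted}(iii), Theorem~\ref{thm:syll}, Proposition~\ref{prop:hat} and Theorem~\ref{thm:tests}.
\end{proof}

\begin{example}
Take a random presentation at fixed density $d<1/2$, with relators of length $r\to\infty$. With probability tending to $1$, every reduced diagram with $F$ faces has boundary length at least $(1/2-d)rF$ \cite{Oll}. Proposition~\ref{prop:hat} then applies with $\mu=1/(1/2-d)$. So hyperbolicity can be certified, and a Dehn algorithm found, in polynomial time at each such density.
\end{example}

\section{Collars}\label{sec:collars}

In this section we formalise layers of faces, and show that a short list of them suffices to challenge every possible layer.

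From now on $\cP$ is verified, and $P$ has \emph{trivial interleaving}: if $(x,s),(s^{-1},y)\in D(P)$ with $s\ne1$, then $(x,y)\in D(P)$. This is the condition of \cite[Remark 8.11]{HLN}. It holds for the usual pregroup of a free product of finite and free groups, and implies that $\cI(w)=\{w\}$ for all cyclically $P$-reduced $w$.

\subsection{Lines and curvature}\label{sub:lines}

The condition says that, in the Cayley graph of $U$ on $X$, two triangles with a common edge span a clique. Any longer cycle has a chord cutting off a triangle, because its label is not $P$-reduced. By induction, every cycle spans a clique.

Call the elements of $U$ \emph{points} and the maximal cliques \emph{blocks}. Their incidence graph is therefore a tree $T$, whose vertices we call \emph{nodes}. A letter traces two edges of $T$, and a $P$-reduced word traces a geodesic.

For $g\in U$ and $S\in\cC$, the word $\cdots SS\cdots$, with a copy of $S$ starting at $g$, traces a geodesic that we call a \emph{line}. Its subpaths of length $2|S|$ are its \emph{periods}, and $(gSg^{-1})^{\pm1}$ are its \emph{translations}. By (H) these depend only on the line, and the line shares at most $|S|-2$ consecutive letters with any other.

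Paths in $T$ may backtrack. By a node or edge of a path we mean a position along it.

\begin{defn}\label{def:collar}
A \emph{chain} of length $k\ge1$ at a node $z$ is a sequence $e_0,\ell_1,e_1,\dots,\ell_k,e_k$, where the line $\ell_i$ passes through $z$ along the edges $e_{i-1}$ and $e_i$, and $\ell_i\ne\ell_{i+1}$. If $z$ is a block, the $e_i$ must be distinct. The \emph{inner} edges are $e_1,\dots,e_{k-1}$.

A \emph{collar} $C$ on a path assigns to each edge $e$ a line $C(e)$ containing it. Each inner node $z$ of the path, between edges $e$ and $e'$ say, either is a \emph{gap} or carries a chain that begins $e,C(e)$ and ends $C(e'),e'$. We write $k_z$ for the length of this chain, with $k_z=\infty$ at a gap. The \emph{weight} of $C$ is $\sum(k_z-1)$, so a collar of finite weight has no gaps.
\end{defn}

\begin{lemma}\label{lem:neg}
Let $C$ be a collar on a line $\ell$, invariant under its translations, with $C(e)\ne\ell$ for all $e$. Then, summing over the nodes of $\ell$ modulo translation,
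\[1+\sum_z\Big(\frac1{k_z+1}-\frac12\Big)\le-\frac1{70}.\]
\end{lemma}

\begin{proof}
Suppose that a block $z$, between points $x$ and $y$ of $\ell$, is a gap. Let $x'$ and $y'$ be the other points of $z$ on $C(xz)$ and $C(zy)$ respectively. If $x'=y$, redefine $C(zy)$ to be $C(xz)$, set $k_z=1$, and make $y$ a gap. Proceed symmetrically if $y'=x$. If $x'=y'$, give $z$ the chain of length $2$. These changes, made periodically, do not decrease the sum. So we may assume that $x',x,y,y'$ are distinct at every block gap.

Take a green face $f$ labelled by a period of $\ell$. Surround it by a ring of the following polygons, with labels read from the Cayley graph.
\begin{enumerate}
\item For each block with $2\le k_z<\infty$, a red polygon on the $k_z+1$ points of its chain. For each block gap, the red quadrilateral $x'xyy'$. Each is glued to the corresponding edge of $f$.
\item For each maximal run of blocks with $k_z=1$ that are separated by points with $k_z=1$, a green face for the line of the run, glued to the corresponding edges of $f$.
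\item For each line in the chain at a point, a green face meeting $f$ at that point, unless (2) has supplied it.
\item For each two consecutive lines in the chain at a point that leave their common block at different points, a red triangle between their faces.
\end{enumerate}
At each point that is not a gap, glue consecutive polygons along their edges at that point. A run omits at least two edges of its face, by (H), so no edge is used twice.

Suppose that some edge remains unglued, as is always the case if a point is a gap. Then we have a disc, whose interior vertices are the vertices of $f$ that are not gaps. Attach a new green face along each unglued side of a polygon in (1), other than the sides $x'y'$. This is possible because these sides lie on lines. Then triangulate the red polygons by diagonals.

Adjacent green faces have distinct lines, and each blob is a single polygon on distinct points, so Lemma~\ref{lem:star} applies. By \eqref{eq:chi}, each node contributes exactly $1/(k_z+1)-1/2$ to $\kappa^*(f)$, except that a block gap contributes $-1/3$ rather than $-1/2$. The inequality follows.

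If every edge is glued, then there are no gaps, no polygons of kinds (3) or (4), and only triangles in (1). Consider a face of kind (2). Its neighbours define a collar on its line, in which we declare its one vertex off $f$ to be a gap. Two nodes have $k_z=2$, and the rest have $k_z=1$. The case already proved gives $1/6\le-1/70$, so this does not occur.
\end{proof}

\subsection{Finding collars}\label{sub:find}

A \emph{segment} is a single edge of $T$ or a subpath of a period of a line. A path has \emph{size at most $A$} if it is a concatenation of at most $A$ segments, and a subtree has size at most $A$ if it is a union of at most $A$ segments. In algorithms these segments, and their lines, are part of the input.

We say that a set can be \emph{listed} if its cardinality is bounded in terms of $A$ alone, and it can be computed in time $O(r^3|\cR|^2)$ after a precomputation on $\cP$ of time $O(|X|^5)$. Implied constants depend only on $A$.

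Two collars $C,C'$ on the same path are \emph{transverse} if $C(e)\ne C'(e)$ for every $e$, and their chains at each block have no inner edge in common. The two chains at a node then close up into a cycle of $k_z+k'_z$ lines, and omitting any one line leaves a chain. If $C$ has no gaps, put
\[\Phi(C,C')=\sum_z\Big(\frac{k_z}{k_z+k_z'}-\frac12\Big).\]

\begin{prop}\label{prop:key}
Given a path $p$ of size at most $A$, we can list a set $\cL(p)$ of lines meeting $p$, and a set $\cE(p)$ of pairs $(z,e)$, where $z$ is a block of $p$ and $e$ is an edge of $T$ at $z$, with the following property. Every collar $C$ of weight at most $2A$, on any subpath of $p$, satisfies one of:
\begin{enumerate}
\item[(a)] $C(e)\in\cL(p)$ for some edge $e$;
\item[(b)] for some $(z,e)\in\cE(p)$, the edge $e$ is inner in the chain of $C$ at $z$;
\item[(c)] there is a collar $C'$ transverse to $C$ with $\Phi(C,C')\ge-1/2$.
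\end{enumerate}
\end{prop}

\begin{proof}
The \emph{events} of a collar on a subpath $[u,v]$ are $u$, $v$ and the nodes with $k_z\ge2$. Suppose that some nodes of $p$ are marked. The \emph{type} of the collar is the sequence of all marked nodes and events, in order along $p$. It records which are marked, which are $u$ and $v$, and the values $k_z$, but not the positions of unmarked events.

Begin by marking the ends of the segments of $p$, and perform $2A+3$ rounds. In each round, for every realisable type of weight at most $2A$, find a collar of that type with $u$ as early as possible. Then mark all events of the collars found. Let $\cL(p)$ consist of the lines of the segments of $p$, and the lines that the collars found assign to edges. Let $\cE(p)$ record the inner edges of their chains at blocks. The line assigned to an edge can change only at an event, so these sets have bounded cardinality.

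Let $C$ be a collar on $[u,v]$ of weight at most $2A$. It has at most $2A+2$ events, so in some round none of them is newly marked. Use the marks in force at the start of that round. Let $C''$, on $[u',v']$, be the collar found with the type of $C$. Then $u'\le u$, and $C$ and $C''$ have no unmarked event in common.

If $v'\ge v$, let $C'$ be the restriction of $C''$ to $[u,v]$. Otherwise $[v',v]$ contains no marked node, and so lies on the line $\ell$ of a segment of $p$. If $v'\le u$, let $C'$ use only $\ell$, with all $k'_z=1$, so that $\Phi\ge0$. If $u<v'<v$, let $C'$ follow $C''$ up to $v'$, have a gap there, and then use only $\ell$. Unless (a) or (b) holds, $C'$ is transverse to $C$.

It remains to estimate $\Phi$ when $v'>u$. At a marked node $k_z=k'_z$, so the term is $0$. An unmarked inner event of $C$ with chain length $k$ has $k'_z=1$, and contributes $(k-1)/(2k+2)$. The corresponding event of $C''$ has the same chain length. It contributes $-(k-1)/(2k+2)$ if it lies inside $[u,v]$, and nothing otherwise. The gap, if there is one, contributes $-1/2$, and all other terms vanish. This proves (c).

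We find each collar by dynamic programming along $p$, from right to left. A state consists of an edge of $p$, a line through it, and a position in the type. There are $O(r)$ edges, with at most $|\cC|\le2r|\cR|$ lines through each. At a point we extend chains one line at a time, at cost $O(|\cC|^2)$ for each of boundedly many steps.

At a block between points $g$ and $gx$, a chain of length at least $2$ amounts to a simple path of letters of $\cR^\pm$ in that block. Its second and penultimate points are determined by the first and last lines. For each $x\in X$ we delete $1$ and $x$ from their block, and tabulate simple paths of each bounded length between all pairs of remaining points. Colour-coding \cite{AYZ} does this deterministically in time $O(|X|^3\log|X|)$ for each $x$. With this table a block also costs $O(|\cC|^2)$, and the total time is $O(r|\cC|^2)$.
\end{proof}

\section{\RSym\ and the word problem}\label{sec:wp}

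In this section we use Proposition~\ref{prop:key} to remove faces from diagrams. We do so first when the whole boundary is known, and then when a few syllables of it are unknown. This leads to the solver.

\subsection{Tree diagrams}\label{sub:tree}

Let $p$ be a path in $T$ from a node $y$ to $\alpha y$, where $\alpha\in U$. A \emph{tree diagram} for $(p,\alpha)$ is a finite contractible planar complex $\Sigma$, with a \emph{holonomy} homomorphism $\pi_1(\Sigma^{(1)})\to U$ and an equivariant graph map from the universal cover of $\Sigma^{(1)}$ to $T$. Thus paths in $\Sigma$ lift to $T$. The boundary must lift to $p$, with holonomy $\alpha$. The boundary of each face must lift to a period of a line, with holonomy the corresponding translation. We also require that:
\begin{itemize}
\item[(T1)] every node has degree at least $2$;
\item[(T2)] faces on the two sides of an edge lift there to distinct lines;
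\item[(T3)] distinct edges at a block lift to distinct edges.
\end{itemize}
Here faces are always internal. If there are $F$ of them, then $a(\alpha)\le F$, and
\begin{equation}\label{eq:tree}
F+\sum_z(1-\deg(z)/2)=1,\qquad\text{so}\qquad\sum_z(\deg(z)-2)=2F-2 .
\end{equation}

\begin{lemma}\label{lem:exist}
If $1\le a(\alpha)<\infty$, then $\alpha$ has an axis in $T$. For each node $y$ of the axis, $([y,\alpha y],\alpha)$ has a tree diagram with $a(\alpha)$ faces.
\end{lemma}

\begin{proof}
Let $w$ be a cyclically $P$-reduced conjugate of $\alpha$. If $|w|=1$, then $w$ is not a $V^\sigma$-letter, so $(w,w)\notin D(P)$. Thus in all cases the powers of $w$ are $P$-reduced, and trace an axis. Let $\Gamma$ be a minimal diagram for $w$.

Suppose that the dual graph of a blob has a circuit. The corresponding strip of triangles lifts into a single block. Its holonomy is therefore $1$ or a $V^\sigma$-letter, and being trivial in $G$ it is $1$. By minimality, the circuit then encloses no green face. But it encloses a vertex, contradicting (D3). So every blob is a polygon, and by (D4) its corners lift to distinct points.

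Collapse each blob to a star on its corners, and subdivide every edge that lies on no blob. Then (T1) follows from (D3), and (T2) and (T3) from (D2) and (D4).
\end{proof}

We next dispose of alternative (b) in Proposition~\ref{prop:key}. For a geodesic $p$ of size at most $A$, let $\cQ(p)$ be the set of paths obtained from $p$ by at most $2A$ moves of the following kind: choose $(z,e)\in\cE(p')$, where $p'$ is the current path, and insert $ee^{-1}$ at $z$. These paths have size at most $7A$, and we apply Proposition~\ref{prop:key} with that parameter. We can list $\cQ(p)$, and also the union $\cL^*(p)$ of the sets $\cL(p')$ for $p'\in\cQ(p)$.

Suppose that a subpath $p_0$ of $p$ is part of the boundary of a tree diagram with at most $A$ faces. Suppose that $(z,e)\in\cE(p)$, where $z$ is an inner node of $p_0$, and that $e$ is the lift of an edge of $\Sigma$ at $z$ other than the two used there by $p_0$. Cut $\Sigma$ open along that edge, starting from the external corner at $z$. This doubles the edge, and splits $z$ into two nodes of degree at least $2$.

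The result is a tree diagram with the same faces, and with $ee^{-1}$ inserted into $p_0$. The sum of $\deg(z)-2$ over blocks has fallen by $1$. By \eqref{eq:tree}, repeating this with the new path stops after fewer than $2A$ cuts. We then call $\Sigma$ \emph{fully slit}, and keep the name $p_0$ for the modified subpath. Alternative (b) now fails for every collar on a subpath of $p_0$ whose chains use only edges of $\Sigma$.

\subsection{Removing faces}

\begin{lemma}\label{lem:closed}
Given a subtree $Z$ of size at most $A$, we can list a set $\cS(Z)$ of translations of lines with the following property. If $1\le a(\alpha)\le A$, and $y,\alpha y\in Z$ for some node $y$, then $a(\rho\alpha)<a(\alpha)$ for some $\rho\in\cS(Z)$.
\end{lemma}

\begin{proof}
Take the translations of the lines in $\cL^*(p)$, for every geodesic $p$ from one end of a segment of $Z$ to another. Given $\alpha$, one such $p$ contains $[y,\alpha y]$, and hence a subpath $p_0=[y_0,\alpha y_0]$ of the axis. Let $\Sigma$ be a fully slit tree diagram with boundary $p_0$ and $a(\alpha)$ faces.

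Let $q$ be a shortest nontrivial subpath of $p_0$ that is closed in $\Sigma$, and let $z_0$ be its initial node. By planarity, each inner node of $q$ has just one external corner. So by (T1) the path $q$ bounds a disc $\Lambda$. The faces of $\Lambda$ define a collar $C$ on $q$, of weight at most $2A$ by \eqref{eq:tree}.

If $C$ satisfies (a), delete the boundary edge concerned and its face. This changes the holonomy to $\rho\alpha$ with $\rho\in\cS(Z)$, and we are done.

Otherwise there is a collar $C'$ as in (c). Put $\omega_z=1/\deg(z)-1/2$ at interior nodes of $\Lambda$, put $\omega_z=1/(k_z+k'_z)-1/2$ at inner nodes of $q$, and put $\omega_{z_0}=-1/2$. For a face $f$ let $\kappa(f)=1+\sum\omega_z$, summed over its corners. The other faces of $\Lambda$ and the lines of $C'$ give a collar on the line of $f$, with gaps at $z_0$ and at the gaps of $C'$. So $\kappa(f)<0$ by Lemma~\ref{lem:neg}. But \eqref{eq:tree} for $\Lambda$ gives
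\[\sum_f\kappa(f)=1+\Phi(C,C')-\tfrac12\ge0,\]
a contradiction.
\end{proof}

For $g\in U$, let $a_m(g)$ be the minimum of $a(gh)$ over products $h$ of $m$ syllables.

\begin{lemma}\label{lem:open}
Given $g\in U$ such that $p=[1,g]$ has size at most $A$, we can list a set $\cS$ of translations of lines with the following property. Whenever $a_m(g)\le A$, either $p$ has size at most $1000m$, or $a_m(\rho g)<a_m(g)$ for some $\rho\in\cS$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the paths in $\cQ(p)$, together with the part of each line in $\cL^*(p)$ that lies within one period of these paths. Its size is bounded in terms of $A$. Take $\cS=\cS(Z)$, with the parameter of Lemma~\ref{lem:closed} at least $A$.

Choose $h$ attaining $a_m(g)$, and let $\alpha=gh$ and $q=[g,\alpha]$. The path $q$ is a concatenation of at most $m$ \emph{pieces}, each of which is what remains of one syllable of $h$. A piece is \emph{short} if its syllable is a single letter, and \emph{long} otherwise. So $q$ has size at most $2m$.

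Cancel as much as possible where $p$ meets $q$, and then where $q$ meets $\alpha p$. If nothing of $p$ survives, then $p$ has size at most $4m$. If something of $p$ but nothing of $q$ survives, then $\alpha\ne1$ maps one node of $p$ to another, and Lemma~\ref{lem:closed} applies. Otherwise the survivors form a subpath $p_0q_0$ of the axis of $\alpha$. It bounds a tree diagram $\Sigma$ with $F=a(\alpha)$ faces, which we slit fully along $p_0$. Now
\begin{itemize}
\item[$(*)$] no face along an edge of a long piece lifts to the line of that piece,
\end{itemize}
since complementing the syllable would then lower $a(gh)$.

\smallskip\noindent\emph{Three cases in which we can remove a face.}
Suppose that a subpath $p_1$ of $p_0$, and a path $p_2$ in $\Sigma$ with the same ends, cut off a part of $\Sigma$ containing a face. Suppose also that $Z$ contains the lift of $p_2$ that starts where $p_1$ starts, or the lift that ends where $p_1$ ends. The holonomy $\beta$ of $p_1p_2^{-1}$ then maps a node of $Z$ into $Z$. Counting faces gives $a(\beta)+a(\beta^{-1}\alpha)\le F$ and $a(\beta^{-1}\alpha)<F$, so $\beta\ne1$. Lemma~\ref{lem:closed} yields $\rho\in\cS$ with $a(\rho\beta)<a(\beta)$. Hence $a(\rho\alpha)<F$, as required.

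A \emph{contact} of a long piece is a maximal nontrivial subpath of $p_0$ that the piece traverses backwards in $\Sigma$. Its edges are bridges of $\Sigma$. The preceding argument applies in each of the following cases.
\begin{enumerate}
\item The path $p_0$ is not embedded in $\Sigma$. Take $p_1$ closed and $p_2$ trivial.
\item A face along an edge of $p_0$ lifts to a line in $\cL^*(p)$. Take that edge and the rest of the boundary of the face.
\item A long piece has at least two contacts, and along one of them its line lifts to a member of $\cL^*(p)$. Take the parts of $p_0$ and of the piece between that contact and a neighbouring one.
\end{enumerate}
In (1) and (3), the part cut off contains a face by (T1). We assume from now on that none of these cases occurs, and bound $F$.

\smallskip\noindent\emph{Collars along $p_0$.}
Call a node of $\Sigma$ \emph{special} if it lies on a short piece, or is an end of a long piece, or is an end of the only contact of a long piece. There are at most $4m$ special nodes. A node is \emph{regular} if it is not special and has at most one external corner on $q_0$.

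The irregular nodes cut $p_0$ into intervals. An interval is \emph{idle} if it lies in a short piece or in the only contact of a long piece, and \emph{active} otherwise. Inner nodes of idle intervals have degree $2$ and meet no face.

Regard each long piece as part of a further face, glued to the outside of $\Sigma$. By $(*)$, (T2) and (T3), the faces and pieces along an active interval define a collar $C$ on it, with $k_z=\deg(z)-1$ and so with weight at most $2A$. Alternative (a) would give case (2) or (3), and (b) is excluded by slitting. So each active interval has a collar $C'$ as in (c).

\smallskip\noindent\emph{Counting curvature.}
Let $z$ have $j_z$ corners in faces of $\Sigma$ and $x_z$ external corners. Define $\omega_z\le0$ and $\theta_z$ by
\[(\omega_z,\theta_z)=\begin{cases}
\big(-\frac12,\ 1-\frac{x_z}2\big)&\text{if $z$ is irregular},\\[2pt]
\big(\frac1{k_z+k_z'}-\frac12,\ \frac12-\frac{k_z}{k_z+k_z'}\big)&\text{if $z$ is inside an active interval},\\[2pt]
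\big(\frac1{\deg(z)}-\frac12,\ 0\big)&\text{otherwise}.
\end{cases}\]
In each case $1-\deg(z)/2\le j_z\omega_z+\theta_z$.

The values $\theta_z$ inside an active interval sum to $-\Phi(C,C')\le1/2$, and we charge this sum to the initial node of the interval. An irregular node that is not special has $x_z\ge2$, and has $x_z\ge3$ if it is on $p_0$. So its total is at most $0$. The total at a special node is at most $1$. Hence $\sum\theta_z\le4m$.

Let $\kappa(f)=1+\sum\omega_z$ as before. Then $\kappa(f)\le1$, and \eqref{eq:tree} gives $\sum_f\kappa(f)\ge1-4m$. At most $2m$ faces have an edge on a short piece. Around every other face, the neighbouring faces, long pieces and collars $C'$ give a collar, with gaps at the irregular nodes and at the gaps of the $C'$. So $\kappa(f)\le-1/70$ by Lemma~\ref{lem:neg}. Thus $1-4m\le2m-(F-2m)/70$, and $F\le422m$.

Finally, cut $p_0$ at the special nodes and the nodes of degree at least $3$. By \eqref{eq:tree} there are at most $2F+4m$ parts. Each is a single edge, or follows one face or one long piece, and so is a segment. Removing the inserted backtracks does not increase size, and restoring the cancelled ends adds at most $4m$. So $p$ has size at most $852m$.
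\end{proof}

\subsection{The solver}

Write $\|g\|$ for the least number of syllables whose product equals $g$ in $G$.

\begin{prop}\label{prop:short}
Given a product $g$ of at most $A$ syllables, we can list a set of $P$-reduced words equal to $g$ in $G$, one of which is a concatenation of at most $2000\|g\|$ syllables.
\end{prop}

\begin{proof}
Let $m=\|g\|\le A$. By Theorem~\ref{thm:syll}, $a_m(g)\le848A$. Starting from $\{g\}$, repeat the following $848A$ times: for each element $g'$ found so far, adjoin all $\rho g'$ with $\rho$ in the list given by Lemma~\ref{lem:open}. That list does not depend on $m$.

The line of $\rho$ meets a known subtree of bounded size that contains $1$ and $g'$. The geodesic $[1,\rho g']$ lies in the union of this subtree, its image under $\rho$, and one period. So all sizes remain bounded in terms of $A$. In each round we take the parameter of the lemma to be at least these sizes and at least $848A$.

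Since $a_m$ cannot fall below $0$, some $[1,g']$ has size at most $1000m$. The letters lying wholly within one segment form a syllable, and each junction between segments accounts for at most one more.
\end{proof}

In the following algorithm $L$ is an absolute constant, chosen in the proof of Theorem~\ref{thm:main}.

\begin{alg}\label{alg:solve} $\texttt{CollarSolve}(w)$:
\begin{description}
\item[Step 1] Store the letters of $w$ as a linked list of syllables.
\item[Step 2] For each sequence of $j\le L$ consecutive syllables that has not yet been examined, list the words of Proposition~\ref{prop:short}, and split each greedily into syllables. If one has fewer than $j$ syllables, substitute it for the sequence.
\item[Step 3] When no unexamined sequence remains, return \texttt{true} if the list is empty, and \texttt{false} otherwise.
\end{description}
\end{alg}

\begin{thm}\label{thm:main}
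Let $\cP$ be a verified presentation over a pregroup with trivial interleaving. Then \texttt{CollarSolve} decides whether a word of length $n\ge1$ is trivial in $G$ in time $O(|X|^5+r^3|\cR|^2n)$, including all precomputation. The implied constant is absolute.
\end{thm}

\begin{proof}
Substitutions preserve the element of $G$, so the answer \texttt{true} is correct.

Suppose that $w=_G1$, and consider the final list. Greedy splitting is optimal, because subwords of syllables are syllables. So every product $g$ of $j\le L$ consecutive syllables satisfies
\[j\le2000\|g\|\le6000\,d_Y(1,g),\]
where $d_Y$ is the word metric of $G$ on $Y$. The list therefore traces a closed $L$-local quasigeodesic, with absolute constants.

By Theorem~\ref{thm:syll}, Proposition~\ref{prop:hat} and Theorem~\ref{thm:known}(ii), this Cayley graph is hyperbolic with an absolute constant. In a $\delta$-hyperbolic space, a path that is quasigeodesic on a sufficiently large scale is globally quasigeodesic, where the scale and the global constants depend only on $\delta$ and the local constants \cite[Chapter 3, Theorem 1.4]{CDP}. So for large $L$ our closed path has absolutely bounded length. Choose $L$ to exceed this bound too. The displayed inequality then applies to the whole list, and shows that it is empty.

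Each substitution shortens the list and creates $O(1)$ new sequences. Hence Proposition~\ref{prop:short} is used $O(n)$ times, with $A=L$. The words listed have length $O(r)$, and each can be split in time $O(r|\cC|)$. The time bound follows.
\end{proof}

\section{Appendix: Glossary}

\begin{tabular}{ll}
\hline
Term & See\\ \hline
$a(\alpha)$, $\cC$, (H), minimal diagram & Section~\ref{sec:prelim}\\
verified, $\cP_t$ & Definition~\ref{def:verified}\\
syllable, complement & Definition~\ref{def:syll}\\
$Y$, $\widehat\cP$, $\lambda(\cP)$ & Definition~\ref{def:hat}\\
point, block, node, line, period, translation & Subsection~\ref{sub:lines}\\
chain, collar, gap, weight & Definition~\ref{def:collar}\\
segment, size, listed, transverse, $\Phi$ & Subsection~\ref{sub:find}\\
tree diagram, fully slit, $\cQ(p)$, $\cL^*(p)$ & Subsection~\ref{sub:tree}\\ \hline
\end{tabular}

\end{document}
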